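\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\Max}{\mathrm{Max}}

\begin{document}

\title[The non-symmetric operad pre-Lie is free: a short proof]
{A short proof that the non-symmetric operad pre-Lie is free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bergeron and Livernet that
the pre-Lie operad is free once the symmetric group actions are forgotten.
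\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A symmetric operad records how the operations of a type of algebras can be
composed and how their variables can be permuted. If the permutations are
forgotten, what remains is a non-symmetric operad, in which an operation can only
be inserted on an interval of consecutive variables. More generators are then
needed, and the relations may disappear altogether. Salvatore and Tauraso
\cite{ST} showed that this happens for $\Lie$. Bergeron and Livernet \cite{BL}
then showed it for the pre-Lie operad $\PL$, which has a basis of labelled rooted
trees \cite{CL}.

We know of two proofs for $\PL$. The original one builds an auxiliary operad
$\calT_\Max$ from the leading terms of compositions. It proves that $\calT_\Max$
is free by a case analysis comparing two complete factorizations of a tree, and
returns to $\PL$ by a surjectivity argument and a dimension count. The second is
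due to Dotsenko \cite{D}, and applies to other operads as well. It uses shuffle
operads and their Gr\"obner bases \cite{DK}, the transfer of quadratic Gr\"obner
bases under Koszul duality, and the dimensions of the Koszul dual of $\PL$.

\medskip

In this paper we work directly from the composition rule for trees, and we split
off only the outermost factor. Certain intervals of vertices, the blocks, are
always nested or disjoint, since otherwise there would be no way out of the union
of two of them towards the root. So the maximal proper blocks partition the
vertices, and contracting them leaves a generator. This makes a single matrix
unitriangular in each arity, and freeness follows. The proof needs no auxiliary
operad, comparison of complete factorizations, Gr\"obner basis or dimension
count, and it holds over any commutative ring.

The degree of a tree, the leading term it selects, the conditions defining a
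block and the resulting generators all come from \cite{BL}. Overlapping blocks
are also excluded there, as one case in the proof of Theorem~3.3. We use no
result of that paper. Cutting along maximal blocks is the classical method of
substitution decomposition, see \cite{G} for graphs and \cite{AA} for
permutations, and the word ``prime'' follows \cite{ST}. Our contribution is to
see that this method, with the argument of Lemma~\ref{L:nested}, gives the whole
theorem in one step.

\section{Rooted trees and free operads}

This section fixes the notation and recalls how to recognize a free operad. We
work over a commutative ring $\kk$, for instance any field. Operads are
non-symmetric, with components $\calP(n)$ for $n\geq 1$ and with $\calP(1)=\kk$
spanned by the unit. The composite of $q\in\calP(m)$ with $p_1,\dots,p_m$ is
written $q(p_1,\dots,p_m)$; see \cite{MSS} for background. We put
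$[n]=\{1,\dots,n\}$. An {\sl interval} is a non-empty set of consecutive
integers.

\begin{defi}
Let $\calT(n)$ be the set of (non-planar) rooted trees with vertex set $[n]$.
Edges are oriented towards the root and written $v\to w$. Thus the root has no
outgoing edge, and every other vertex has exactly one.

Let $Q\in\calT(m)$, let $T_i\in\calT(n_i)$ for $1\leq i\leq m$, and let
$n=n_1+\dots+n_m$. Cut $[n]$ into intervals $I_1<\dots<I_m$ of sizes
$n_1,\dots,n_m$. Shift the labels of $T_i$ so that its vertex set is $I_i$, and
call its root $r_i$. A {\sl grafting of $T_1,\dots,T_m$ along $Q$} is a tree in
$\calT(n)$ obtained from the union of the $T_i$ by adding, for each edge $i\to j$
of $Q$, one edge $r_i\to w_i$ with $w_i\in I_j$.
\end{defi}

The {\sl pre-Lie operad} $\PL$ has for $n$th component the free $\kk$-module on
$\calT(n)$, with composition
\begin{equation}\label{E:comp}
Q(T_1,\dots,T_m)=\text{the sum of all graftings of $T_1,\dots,T_m$ along $Q$.}
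\end{equation}
In \cite{CL,BL} the rule is stated one vertex at a time: when $T_i$ replaces the
vertex $i$, the outgoing edge of $i$ is moved to the root of $T_i$, and one sums
over all ways of attaching the incoming edges of $i$ to vertices of $T_i$. Doing
this at every vertex of $Q$ gives \eqref{E:comp}. The name comes from
\cite[Theorem 1.9]{CL}: with the symmetric groups permuting the labels, this is
the operad of pre-Lie algebras, that is, of algebras whose associator
$(x*y)*z-x*(y*z)$ is symmetric in $y$ and $z$.

\medskip

The next lemma is the usual recursive description of a free operad.

\begin{lemm}\label{L:free}
Let $\calP$ be an operad, with submodules $\calG(m)\subseteq\calP(m)$ for
$m\geq2$. Suppose that for every $n\geq 2$ the composition map
$$\gamma_n:\bigoplus_{m\geq 2}\ \bigoplus_{n_1+\dots+n_m=n}
\calG(m)\otimes\calP(n_1)\otimes\dots\otimes\calP(n_m)\longrightarrow\calP(n)$$
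is bijective. Then $\calP$ is the free operad on $\calG$.
\end{lemm}

\begin{proof}
The free operad $\calF$ on $\calG$ is made of planar rooted trees with vertices
decorated by $\calG$. Such a tree, unless it is the unit, consists of a decorated
root vertex and an ordered list of branches. So the analogous map $\gamma'_n$ for
$\calF$ is bijective. The morphism $\phi:\calF\to\calP$ which is the identity on
$\calG$ satisfies
$$\phi_n\circ\gamma'_n=\gamma_n\circ
\bigoplus(\mathrm{id}\otimes\phi_{n_1}\otimes\dots\otimes\phi_{n_m}).$$
Here all $n_i<n$, and $\phi_1$ is bijective. By induction every $\phi_n$ is
bijective.
\end{proof}

\section{Blocks of a labelled rooted tree}

We single out one term of the sum \eqref{E:comp}, and show that every tree with
at least two vertices is such a term in exactly one way with $Q$ prime.

\begin{defi}
Let $I$ be an interval and $v\notin I$. The {\sl far end of $I$ from $v$} is the
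point of $I$ farthest from $v$: it is $\max I$ if $v<\min I$, and $\min I$ if
$v>\max I$. We write $Q[T_1,\dots,T_m]$ for the grafting in which, for each edge
$i\to j$ of $Q$, the vertex $w_i$ is the far end of $I_j$ from $r_i$.
\end{defi}

Let $A$ be a non-empty set of vertices of a rooted tree. An {\sl exit} of $A$ is
a vertex of $A$ which is the root, or whose outgoing edge ends outside $A$. The
forest induced on $A$ has one edge for each vertex of $A$ that is not an exit, so
it has as many components as $A$ has exits. Hence $A$ always has an exit, and $A$
is connected if and only if it has only one.

\begin{defi}
A {\sl block} of $T\in\calT(n)$ is an interval $I\subseteq[n]$ such that
\begin{itemize}
\item[(i)] $I$ is connected in $T$;
\item[(ii)] every edge $v\to w$ entering $I$ (that is, $v\notin I$ and $w\in I$)
ends at the far end of $I$ from $v$.
\end{itemize}
The singletons and $[n]$ are blocks. The tree $T$ is {\sl prime} if $n\geq 2$ and
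it has no other block. A block is {\sl proper} if it is not $[n]$.
\end{defi}

For example, $Q=(1\to2\leftarrow3)$ is prime, since $\{1,2\}$ and $\{2,3\}$ both
fail (ii). If $T_1$ has one vertex and $T_2=T_3=(2\to1)$, then
$$Q[T_1,T_2,T_3]=(1\to3\to2\leftarrow4\leftarrow5).$$
The maximal proper blocks of this tree are $\{1\}$, $\{2,3\}$ and $\{4,5\}$.

\begin{lemm}\label{L:nested}
Any two blocks of a tree are nested or disjoint.
\end{lemm}

\begin{proof}
Otherwise they are $I=[a,b]$ and $J=[c,d]$ with $a<c\leq b<d$. As $J$ is
connected, some edge joins a vertex $x\in I\cap J$ to a vertex
$y\in J\setminus I$. It cannot be $y\to x$, for then (ii) applied to $I$ gives
$x=a\notin J$. So it is $x\to y$, and the only exit of $I$ points into $J$.
Symmetrically, the only exit of $J$ points into $I$. Then $I\cup J$ has no exit,
which is impossible.
\end{proof}

\begin{prop}\label{P:unique}
Every $T\in\calT(n)$ with $n\geq2$ has exactly one expression
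$T=Q[T_1,\dots,T_m]$ in which $Q$ is prime.
\end{prop}

\begin{proof}
The expressions $T=Q[T_1,\dots,T_m]$ with $Q$ arbitrary correspond bijectively to
the partitions of $[n]$ into blocks $I_1<\dots<I_m$ of $T$. Indeed, in such an
expression the $I_i$ are blocks, and they determine the $T_i$ by restriction and
$Q$ by contracting each $I_i$ to a vertex $i$. Conversely, given a partition into
blocks, restriction and contraction yield rooted trees $T_i$ and $Q$ by (i). An
edge from $I_i$ to another part $I_j$ starts at the exit of $I_i$, which is the
root of $T_i$, and ends at the far end of $I_j$ by (ii). So
$T=Q[T_1,\dots,T_m]$.

For such a partition and an interval $K\subseteq[m]$, put
$I_K=\bigcup_{i\in K}I_i$. Then
\begin{equation}\label{E:blocks}
I_K\text{ is a block of }T\quad\Longleftrightarrow\quad K\text{ is a block of }Q.
\end{equation}
For (i), the exits of $I_K$ are the $r_i$ such that $i$ is an exit of $K$. For
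(ii), the edges entering $I_K$ are the edges $r_i\to w_i$ given by the edges
$i\to j$ entering $K$. If $i<\min K$ then $w_i=\max I_j$, and this is $\max I_K$
exactly when $j=\max K$. If $i>\max K$, the same holds with minima.

The maximal proper blocks of $T$ cover $[n]$, because singletons are proper
blocks, and they are disjoint by Lemma~\ref{L:nested}. So they form a partition
with at least two parts, and its tree $Q$ is prime by \eqref{E:blocks} and
maximality. Any other partition into $m\geq2$ blocks strictly refines this one.
Some maximal proper block is then an $I_K$ with $1<|K|<m$, so by
\eqref{E:blocks} the corresponding $Q$ is not prime.
\end{proof}

\section{The operad pre-Lie is free on the prime trees}

It remains to see that the other terms of \eqref{E:comp} do not matter. As in
\cite{BL}, the {\sl degree} of a tree is the sum of $|v-w|$ over its edges
$v\to w$.

\begin{theo}[Bergeron--Livernet]
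As a non-symmetric operad, $\PL$ is freely generated by the prime trees.
\end{theo}

\begin{proof}
The graftings of $T_1,\dots,T_m$ along $Q$ differ only in the choice of the
vertices $w_i\in I_j$, and $|r_i-w_i|$ is largest exactly when $w_i$ is the far
end of $I_j$ from $r_i$. Therefore
\begin{equation}\label{E:lead}
Q(T_1,\dots,T_m)=Q[T_1,\dots,T_m]+\text{trees of strictly smaller degree.}
\end{equation}
Let $\calG(m)\subseteq\PL(m)$ be the span of the prime trees, and let $n\geq 2$.
The source of $\gamma_n$ has a basis consisting of the tensors
$Q\otimes T_1\otimes\dots\otimes T_m$ with $Q$ prime. By
Proposition~\ref{P:unique}, sending such a tensor to $Q[T_1,\dots,T_m]$
identifies this basis with $\calT(n)$. List $\calT(n)$ in order of non-decreasing
degree. By \eqref{E:lead}, the matrix of $\gamma_n$ is then triangular with ones
on the diagonal. So $\gamma_n$ is bijective, and Lemma~\ref{L:free} applies.
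\end{proof}

\begin{rem}
The conditions of \cite[Definition 3.2]{BL} say that $[a,b]$ is a proper block
with at least two elements. So in each arity $n\geq2$ the prime trees are the
indecomposable trees of \cite{BL}. Moreover $Q[T_1,\dots,T_m]$ is the composition
of the operad $\calT_\Max$ defined there. Proposition~\ref{P:unique} and
Lemma~\ref{L:free} thus also give the freeness of $\calT_\Max$, which is
\cite[Theorem 3.3]{BL}.
\end{rem}

\begin{rem}
Let $\alpha(x)=\sum_{n\geq1}n^{n-1}x^n$ count all labelled rooted trees and let
$\beta(x)$ count the prime ones. Proposition~\ref{P:unique} is a bijective proof
of the identity $\alpha(x)=x+\beta(\alpha(x))$. One recovers the Hilbert series
of the generators computed in \cite{BL},
$$\beta(x)=2x^2+x^3+14x^4+146x^5+\cdots.$$
\end{rem}

\begin{thebibliography}{9}

\bibitem{AA}
Michael H. Albert and Michael D. Atkinson.
\newblock Simple permutations and pattern restricted permutations.
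\newblock {\em Discrete Math.}, 300:1--15, 2005.

\bibitem{BL}
Nantel Bergeron and Muriel Livernet.
\newblock The non-symmetric operad pre-Lie is free.
\newblock {\em J. Pure Appl. Algebra}, 214:1165--1172, 2010.
\newblock Statements are numbered as in arXiv:0811.0888.

\bibitem{CL}
Fr\'ed\'eric Chapoton and Muriel Livernet.
\newblock Pre-Lie algebras and the rooted trees operad.
\newblock {\em Internat. Math. Res. Notices}, 8:395--408, 2001.

\bibitem{D}
Vladimir Dotsenko.
\newblock Freeness theorems for operads via Gr\"obner bases.
\newblock arXiv:0907.4958, 2009.

\bibitem{DK}
Vladimir Dotsenko and Anton Khoroshkin.
\newblock Gr\"obner bases for operads.
\newblock {\em Duke Math. J.}, 153:363--396, 2010.

\bibitem{G}
Tibor Gallai.
\newblock Transitiv orientierbare Graphen.
\newblock {\em Acta Math. Acad. Sci. Hungar.}, 18:25--66, 1967.

\bibitem{MSS}
Martin Markl, Steve Shnider, and Jim Stasheff.
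\newblock {\em Operads in algebra, topology and physics}.
\newblock Math. Surveys Monogr. 96, Amer. Math. Soc., Providence, RI, 2002.

\bibitem{ST}
Paolo Salvatore and Roberto Tauraso.
\newblock The operad Lie is free.
\newblock arXiv:0802.3010, 2008.

\end{thebibliography}

\end{document}
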